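\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{A distance bound for boundary reducible handle additions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that attaching a 2-handle to a simple 3-manifold $M$ along a
separating slope $\beta$ gives a $\partial$-reducible manifold. We
prove that the boundary of every essential surface $P$ in $M$ can be
isotoped to meet $\beta$ in at most $-4\chi(P)$ points. It follows
that every $\partial$-reducing slope, separating or not, has distance
at most 2 from $\beta$. The best previous bound in arbitrary genus
was 8, for two separating slopes. In particular, the disjointness
conjecture of Qiu and Zhang holds in genus three.
\end{abstract}

\section{Introduction}

All manifolds and surfaces in this paper are compact and orientable.
A 3-manifold $M$ with no sphere in its boundary is called simple if
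it contains no essential sphere, disk, annulus or torus.

Let $F$ be a boundary component of genus at least two of a simple
3-manifold $M$. By a slope we mean an essential simple closed curve
on $F$, up to isotopy. Attaching a 2-handle to $M$ along a slope
$\gamma$ gives a manifold $M(\gamma)$, and we call $\gamma$ reducing
or $\partial$-reducing if $M(\gamma)$ is reducible or
$\partial$-reducible. The distance $\Delta(\alpha,\beta)$ is the
geometric intersection number of $\alpha$ and $\beta$. We use the
same notation for systems of disjoint curves.

Our main result is the following.

\medskip
{\bf Theorem 1.} \ {\it Let $M$ be a simple 3-manifold, and let
$\alpha$ and $\beta$ be $\partial$-reducing slopes on a component $F$
of $\partial M$ of genus at least two. If $\beta$ is separating, then
$\Delta(\alpha,\beta)\leq 2$.}
\medskip

It comes from an inequality which involves only one handle addition.
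A connected, properly embedded surface with nonempty boundary is
called essential if it is incompressible, $\partial$-incompressible
and not a disk.

\medskip
{\bf Theorem 2.} \ {\it Let $M$ and $F$ be as above, and let $\beta$
be a separating $\partial$-reducing slope on $F$. Then every
essential surface $P$ in $M$ satisfies
$$\Delta(\partial P,\beta)\leq -4\chi(P).$$}

{\bf Corollary 3.} \ {\it Let $g$ be the genus of $F$. At most
$2^{g-1}-1$ separating slopes on $F$ are reducing or
$\partial$-reducing. If one of them bounds a once-punctured torus in
$F$, then it is disjoint from all the others. In particular, they are
pairwise disjoint if $g\leq 3$.}

\medskip
{\bf Corollary 4.} \ {\it Let $\alpha$ and $\beta$ be separating
slopes on $F$. If $M(\alpha)$ is not simple and $M(\beta)$ is
$\partial$-reducible, then $\Delta(\alpha,\beta)\leq 4$.}

\medskip
{\bf Comments on the results.}

1. For two $\partial$-reducing Dehn fillings, Wu [Wu] proved that the
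distance is at most 1. Li, Qiu and Zhang [LQZ] proved that a genus
two boundary component carries at most one separating
$\partial$-reducing slope. In higher genus they obtained
$\Delta(\alpha,\beta)\leq 2$ for two separating slopes, under
hypotheses which keep the boundaries of both compressing disks off
$F$. Without these hypotheses, Lou and Zhang [LZ] obtained
$\Delta(\alpha,\beta)\leq 8$, again for two separating slopes.
Theorem 1 lowers 8 to 2 and allows $\alpha$ to be non-separating.

2. Qiu and Zhang [QZ] conjectured that two separating slopes, each
reducing or $\partial$-reducing, are always disjoint, and proved this
in genus two. The case of one slope of each kind is due to
Scharlemann and Wu [SW, Corollary 4.4]. For two reducing slopes the
distance was bounded by 4 in [ZQL] and by 2 in [QZ], and Guo [G] has
recently shown that it is 0. Corollary 3 proves the conjecture in
genus three. We do not prove it in general. The case left open is
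that of two $\partial$-reducing slopes which meet exactly twice and
cut $F$ into four pieces of positive genus. We also do not know
whether the constant 4 in Theorem 2 is optimal.

3. Taylor [T] obtained inequalities resembling Theorem 2 from sutured
manifold theory, and Guo's proof uses one of them. They require a
taut sutured structure, and contain a term counting the intersections
of the surface with the sutures. Theorem 2 involves no sutures. Its
proof uses the intersection graphs and signed labels of [SW], [ZQL]
and [LQZ], together with two Euler characteristic counts in the
spirit of the index counts of Gordon and Luecke [GL]. The point of
these two counts is that they do not depend on how often $\partial P$
crosses the boundary of the compressing disk.

\section{Preliminary}

Let $\gamma$ be a slope on $F$. We regard $\partial M-\gamma$ as
$\partial M(\gamma)$ with two points removed. A simple closed curve
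in $\partial M-\gamma$ is called $\gamma$-trivial if it bounds a disk
in $\partial M(\gamma)$. According as this disk contains none, one or
both of the two points, the curve is inessential in $\partial M$, is
parallel to $\gamma$, or bounds a once-punctured torus containing
$\gamma$. The last case occurs only if $\gamma$ is non-separating.

Let $\mathcal P(\gamma)$ be the set of connected planar surfaces,
properly embedded in $M$ and disjoint from a curve of slope $\gamma$,
which have exactly one boundary component that is not
$\gamma$-trivial. We call this component outer and the others inner.
If $M(\gamma)$ is $\partial$-reducible, then
$\mathcal P(\gamma)\neq\emptyset$, since a compressing disk can be
isotoped to meet the 2-handle in disks parallel to its core.

\medskip
{\bf Lemma 2.1.} \ {\it Let $S\in\mathcal P(\gamma)$ have the least
number of boundary components. Then $S$ has an inner component, and
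all components of $\partial S$ are essential in $\partial M$. If one
of them is parallel to $\gamma$, as must happen when $\gamma$ is
separating, then $S$ is essential.}

{\bf Proof.} \ The argument is standard; compare [SW] and [LZ]. Since
$M$ is $\partial$-irreducible, $S$ is not a disk. If some boundary
component were inessential in $\partial M$, we could cap off an
innermost one. If $S$ were compressible, we could compress it and
keep the piece containing the outer component. Both contradict
minimality.

Suppose that a component $c$ of $\partial S$ is parallel to $\gamma$,
and that $D$ is a $\partial$-compressing disk for $S$. Since $D$
meets $S$ from one side, a copy of $c$ pushed to the other side
represents $\gamma$ and misses $S\cup D$. We $\partial$-compress $S$
along $D$.

If the arc $D\cap S$ joins two different boundary components, then
one of them is null-homotopic in $\partial M(\gamma)$, and their band
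sum is homotopic there to the other. So the new surface is in
$\mathcal P(\gamma)$ and has fewer boundary components.

Otherwise a boundary component $c_0$ splits into curves $c_1,c_2$,
and $S$ splits into planar surfaces $S_1\supset c_1$ and
$S_2\supset c_2$, each with fewer boundary components than $S$. If
$c_0$ is outer, then some $c_j$ is not $\gamma$-trivial, and
$S_j\in\mathcal P(\gamma)$. If $c_0$ is inner, say the outer
component lies in $S_1$. Either both of $c_1,c_2$ are
$\gamma$-trivial and $S_1\in\mathcal P(\gamma)$, or neither is and
$S_2\in\mathcal P(\gamma)$. Every case contradicts minimality.
\hfill$\Box$
\medskip

From now until the end of Section 5, let $\beta$ and $P$ be as in
Theorem 2, and put
$$n=\Delta(\partial P,\beta).$$
Since $M$ is simple, $\chi(P)<0$, so we may assume that $n>0$.

Choose $Q\in\mathcal P(\beta)$ with the least number of boundary
components. It is essential by Lemma 2.1. Its inner components are
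parallel cores of an annulus $A\subset F$ which misses the outer
component $\partial_*Q$. Let $F_1$ and $F_2$ be the closures of the
components of $F-A$, named so that $\partial_*Q$ is not in $F_1$.
Thus $\partial_*Q$ lies in $F_2$ or in $\partial M-F$. Denote the
inner components by $\partial_1Q,\dots,\partial_qQ$, in order from
$F_1$ to $F_2$.

Isotope $P$ so that $\partial P$ meets $\partial Q$ minimally and
meets $A$ in $n$ spanning arcs, each crossing every $\partial_iQ$
once. We call these arcs runs. The runs are joined by $n/2$ arcs of
$\partial P$ in $F_1$ and $n/2$ arcs in $F_2$, which we call
$F_1$-arcs and $F_2$-arcs. As $M$ is irreducible and both surfaces
are incompressible, we may also assume that $P$ is transverse to $Q$
and that no circle of $P\cap Q$ bounds a disk in $P$ or in $Q$.

The arcs of $P\cap Q$ are called edges. They form a graph $\Gamma_P$
in $P$ and a graph $\Gamma_Q$ in $Q$, whose vertices are the boundary
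components. An endpoint $x$ of an edge has label $\ell(x)=i$ if it
lies on $\partial_iQ$, and label $\ell(x)=*$ if it lies on
$\partial_*Q$. We name the vertices of $\Gamma_Q$ by their labels,
and order the labels by
$$1<2<\cdots<q<*.$$
A boundary edge is an edge joining an inner vertex of $\Gamma_Q$ to
$*$, and a loop is an edge with both ends on the same inner vertex of
$\Gamma_Q$. Two edges are parallel in $P$ if, together with two arcs
of $\partial P$, they bound a disk in $P$; similarly for $Q$.

\medskip
{\bf Lemma 2.2.} \ {\it (1) Every edge is an essential arc in both
$P$ and $Q$.

(2) No two edges are parallel in both $P$ and $Q$.}

{\bf Proof.} \ Part (2) is essentially Lemma 2.1 of [SW]; we include
the argument. The boundary of the universal cover of $M$ consists of
planes. By minimality, a lift of a component of $\partial P$ meets a
lift of a component of $\partial Q$ at most once. An arc in an
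essential surface is essential if and only if it lifts to an arc
joining two different planes. So an edge inessential in one surface
would be inessential in both, and would give two lifted curves
meeting twice. This proves (1).

Suppose that $e$ and $e'$ are parallel in both surfaces, and let a
lift $\tilde e$ join the planes $\Pi$ and $\Pi'$. The parallelism in
$P$ leads from $\tilde e$ to a lift $\tilde e'$. The parallelism in
$Q$ leads from $\tilde e'$ to $h\tilde e$, for some covering
translation $h$. Then $h^2$ preserves both $\Pi$ and $\Pi'$. Since
$M$ is simple, the annulus theorem gives $h^2=1$, and so $h=1$
because $\pi_1(M)$ is torsion free. Again two lifted curves meet
twice, a contradiction. \hfill$\Box$
\medskip

Let $\Lambda$ be any set of edges. A face of $\Lambda$ is a component
of $P$ cut along the edges of $\Lambda$. The boundary of a face $f$
consists of sides, which are copies of edges, of corners, which are
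arcs of $\partial P$, and possibly of whole components of
$\partial P$. Let $r(f)$ be the number of sides, which is also the
number of corners, and put
$$c(f)=r(f)-2\chi(f).$$
If $f$ is a disk, then $c(f)=r(f)-2$, and $r(f)\geq2$ by Lemma
2.2(1). Otherwise $c(f)\geq r(f)$. Cutting along one more edge adds
two sides and raises the Euler characteristic by one. Hence $c$ is
additive under subdivision, and
\begin{equation}\label{euler}
\sum_f c(f)=-2\chi(P),
\end{equation}
where the sum is over the faces of $\Lambda$.

A disk face of $\Gamma_P$ is called a Scharlemann cycle if, for some
$1\leq j<q$, each of its sides joins the labels $j$ and $j+1$, and
each of its corners is the part of a run between these labels.

\medskip
{\bf Lemma 2.3 [CGLS].} \ {\it $\Gamma_P$ has no Scharlemann cycle.}

{\bf Proof.} \ Let $f$ be one, and let $B\subset A$ be the annulus
between $\partial_jQ$ and $\partial_{j+1}Q$. The interior of $f$
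misses $Q$. Following a side of $f$, we see that $B$ meets $Q$ from
the same side along both of its boundary curves. So $Q\cup B$, with
$B$ pushed into $M$, is an orientable surface of genus one. The curve
$\partial f$ crosses $B$ always in the same direction, so it does not
separate this surface. Compressing along $f$ gives a member of
$\mathcal P(\beta)$ with $q-2$ inner components, a contradiction.
\hfill$\Box$

\section{Parity rule and weights}

Orient $P$. This orients $\partial P$ and the boundary of every face.
For an endpoint $x$ with label other than $*$, put $s(x)=+1$ if the
run through $x$ goes from $F_1$ to $F_2$, and $s(x)=-1$ otherwise. If
$\ell(x)=*$, put $s(x)=0$. These signs give the signed labels of
[ZQL] and [LQZ]. From one $F_1$-arc to the next, the signed labels
along $\partial P$ read
\begin{equation}\label{order}
+1,\dots,+q,\ *,\dots,*,\ -q,\dots,-1,
\end{equation}
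where the number of labels $*$ may vary and may be zero.

\medskip
{\bf Lemma 3.1 [ZQL].} \ {\it The two endpoints of a loop have
opposite signs.}

{\bf Proof.} \ Orient $Q$ and $M$. The intersection signs of
$\partial P$ with $\partial Q$ at the two ends of an edge are
opposite. So at the ends of a loop, $\partial P$ crosses the same
curve $\partial_iQ$ in opposite directions. \hfill$\Box$
\medskip

Consider a side of a face $f$ which goes from $x$ to $y$ in the
direction of $\partial f$. Its weight is defined to be
$$
\begin{cases}
\ \ s(x) & \text{if $s(x)=s(y)$ and $\ell(x)>\ell(y)$,}\\
-s(x) & \text{if $s(x)=s(y)$ and $\ell(x)<\ell(y)$,}\\
\ \ 0 & \text{otherwise.}
\end{cases}
$$
By Lemma 3.1, the weight is nonzero exactly when $s(x)=s(y)\neq0$.
Let $\omega(f)$ be the sum of the weights of the sides of $f$. The
two copies of an edge are traversed in opposite directions, so their
weights cancel. Hence $\omega$ is additive under subdivision, and for
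the faces of any set of edges we have
\begin{equation}\label{zero}
\sum_f\omega(f)=0.
\end{equation}

The next lemma takes the place of the lemmas which find Scharlemann
cycles inside faces of subgraphs, as in [HM] and [QZ].

\medskip
{\bf Lemma 3.2.} \ {\it Every disk face $f$ of any set of edges
satisfies $\omega(f)\leq c(f)$.}

{\bf Proof.} \ By additivity we may assume that $f$ is a face of
$\Gamma_P$. It is enough to find two sides of weight at most 0, or
one side of weight $-1$.

Suppose that some corner is not contained in a run. By (\ref{order})
it begins at $+q$, $-1$ or $*$, and it ends at $-q$, $+1$ or $*$. A
side ending at $+q$, $-1$ or $*$ has weight at most 0, and so does a
side beginning at $-q$, $+1$ or $*$. The two sides adjacent to this
corner are distinct, as $r(f)\geq 2$, so we are done.

Now suppose that every corner lies in a run, so that its two ends
have the same nonzero sign. If both signs occur on $\partial f$, then
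at least two sides have weight 0. Otherwise all endpoints have the
same sign $s$, and all weights are $\pm1$. Going around $\partial f$,
each corner increases $s\ell$ by 1, and each side of weight $+1$
decreases $s\ell$ by at least 1. If all the weights were $+1$, each
decrease would be exactly 1, and $f$ would be a Scharlemann cycle. By
Lemma 2.3, some side has weight $-1$. \hfill$\Box$
\medskip

We call an inner vertex $i$ of $\Gamma_Q$ extreme if one of the
following holds.

(a) Every edge at $i$ joins it to a larger label, and any two
boundary edges at $i$ are parallel in $Q$.

(b) Every edge at $i$ joins it to a smaller label.

We prove Theorem 2 in Section 4 when such a vertex exists, and in
Section 5 when it does not.

\section{$\Gamma_Q$ has an extreme vertex}

Let $i$ be an extreme vertex, and let $\Lambda$ be the set of edges
at $i$. Each of them has exactly one end labeled $i$. A corner of a
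face of $\Lambda$ is called a fold if it contains an $F_1$-arc, in
case (a), or an $F_2$-arc, in case (b).

In case (a) no endpoint of $\Lambda$ has label less than $i$, so each
fold goes from $-i$ to $+i$. In case (b) no endpoint has label
greater than $i$, so each fold goes from $+i$ to $-i$. In both cases
there are exactly $n/2$ folds. Let $\varphi(f)$ be the number of
folds of a face $f$.

\medskip
{\bf Lemma 4.1.} \ {\it Every face $f$ of $\Lambda$ satisfies
$\varphi(f)+\omega(f)\leq c(f)$.}

{\bf Proof.} \ Write $r,\varphi,\omega$ for
$r(f),\varphi(f),\omega(f)$. In both cases, a side adjacent to a fold
has weight $-1$ if its ends have the same sign, and weight 0
otherwise. There are $2\varphi$ such sides, because a side has only
one end labeled $i$. Thus $\omega\leq r-2\varphi$, and
$$\varphi+\omega\leq r-\varphi.$$
This proves the lemma if $f$ is not a disk or if $\varphi\geq2$. If
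$f$ is a disk and $\varphi=0$, it is Lemma 3.2.

It remains to rule out a disk with $\varphi=1$ and $\omega=r-2$. In
such a disk the two sides adjacent to the fold have weight 0, and all
other sides have weight $+1$. Remove the fold and its two adjacent
sides from $\partial f$, and let the remaining path go from $y$ to
$x$. Each side in this path has the same nonzero sign at both ends,
and no corner in it is a fold.

In case (a), the side from $+i$ to $y$ and the side from $x$ to $-i$
have weight 0. Hence $s(y)\leq0\leq s(x)$. By (\ref{order}), the sign
does not increase along a corner which contains no $F_1$-arc. So
every sign on the path is 0, and the path contains no side. Therefore
$r=2$, and $f$ is a parallelism in $P$ between two boundary edges at
$i$. By (a) these edges are also parallel in $Q$, contrary to Lemma
2.2(2).

In case (b) the label $*$ does not occur in $\Lambda$. The side from
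$-i$ to $y$ and the side from $x$ to $+i$ have weight 0, so $s(y)=+1$
and $s(x)=-1$. But the sign does not decrease along a corner which
contains no $F_2$-arc. This is again a contradiction. \hfill$\Box$

\medskip
{\bf Proposition 4.2.} \ {\it If $\Gamma_Q$ has an extreme vertex,
then $n\leq-4\chi(P)$.}

{\bf Proof.} \ Sum Lemma 4.1 over the faces of $\Lambda$. By
(\ref{euler}) and (\ref{zero}), we get $n/2\leq-2\chi(P)$.
\hfill$\Box$

\section{$\Gamma_Q$ has no extreme vertex}

Throughout this section no vertex of $\Gamma_Q$ is extreme.

\medskip
{\bf Lemma 5.1.} \ {\it (1) There are no loops.

(2) There is an inner vertex $i$ such that any two edges joining $i$
to larger labels are parallel in $Q$.}

{\bf Proof.} \ (1) A loop at a vertex $w$ cuts $Q$ into two pieces.
By Lemma 2.2(1), the piece missing $\partial_*Q$ contains a nonempty
set $W$ of inner vertices other than $w$. Choose the loop with $|W|$
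least. Then no vertex of $W$ has a loop, and every edge at a vertex
of $W$ ends in $W\cup\{w\}$. Either the smallest or the largest
element of $W\cup\{w\}$ lies in $W$. That vertex is extreme, a
contradiction.

(2) If any two boundary edges at $q$ are parallel in $Q$, take $i=q$.
Otherwise consider all pairs of non-parallel boundary edges at a
common inner vertex $w$. Such a pair cuts $Q$ into two pieces, each
containing an inner vertex other than $w$. Among all these pieces,
choose one for which the set $W$ of such vertices has the least size.

Any two boundary edges at a vertex of $W$ are parallel, since
otherwise the piece which they cut off away from $w$ would contain
fewer vertices. Also, every edge at a vertex of $W$ ends in
$W\cup\{w,*\}$. If $\min W<w$, then by (1) the vertex $\min W$ would
be extreme of type (a). So $w<\min W$. Now every edge from
$i=\max W$ to a larger label is a boundary edge, and $i$ is as
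required. \hfill$\Box$
\medskip

Fix such a vertex $i$, and let $k$ be the number of edges joining $i$
to larger labels.

\medskip
{\bf Lemma 5.2.} \ $k\leq-3\chi(P)$.

{\bf Proof.} \ By Lemma 2.2(2), no two of these $k$ edges are
parallel in $P$. Since $P$ is not an annulus, every disk face of this
set of edges has at least three sides. Thus $r(f)\leq 3c(f)$ for each
of its faces, and (\ref{euler}) gives $2k\leq-6\chi(P)$.
\hfill$\Box$
\medskip

Now let $\Lambda$ be the set of all edges having an endpoint with
label at most $i$. The two labels of such an edge are different, by
Lemma 5.1(1). Call the end with the smaller label the tail, and the
other end the head. Every tail has label at most $i$, and every
endpoint labeled 1 is a tail.

A corner of a face of $\Lambda$ is called low if it contains an
$F_1$-arc, or if it is the part of a run between labels $j$ and $j+1$
with $j<i$. All other corners are called high. An endpoint with label
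less than $i$ meets only low corners, and one with label greater than
$i$ meets only high corners. An endpoint labeled $i$ meets one corner
of each kind. In particular, a tail on a high corner has label $i$.

For a face $f$ of $\Lambda$, define
\begin{align*}
t(f)&=\text{the number of low corners of $f$ joining a tail and a
head,}\\
u(f)&=\text{the number of sides of $f$ whose corner at the tail is
high.}
\end{align*}
Of the $n$ endpoints labeled $i$, exactly $k$ are tails, and each of
these contributes 1 to $\sum u(f)$. On each of the other $n-k$ runs,
the endpoint labeled 1 is a tail and the endpoint labeled $i$ is a
head. So this run contains a low corner joining a tail and a head.
Therefore
\begin{equation}\label{tu}
\sum_f u(f)=k,\qquad \sum_f t(f)\geq n-k.
\end{equation}

{\bf Lemma 5.3.} \ {\it Every face $f$ of $\Lambda$ satisfies
$t(f)+\frac13u(f)\leq c(f)$.}

{\bf Proof.} \ Write $r,t,u$ for $r(f),t(f),u(f)$, and let $m$ be the
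number of high corners of $f$. A side counted by $u$ has its tail
labeled $i$ and its head labeled greater than $i$, so both of its
corners are high. Hence $u\leq m$. Since $t\leq r-m$, we have
$$t+\tfrac13u\leq r-\tfrac23m.$$
This proves the lemma if $f$ is not a disk or if $m\geq3$. So let $f$
be a disk with $u\leq m\leq2$. Note that $u>0$ forces $m=2$.

Case 1. \ $u=0$.

Suppose that $t>r-2$. The number of corners joining two tails equals
the number joining two heads, and there is at most one such corner in
all. Hence every corner joins a tail and a head. No corner is high,
since $u=0$. No corner contains an $F_1$-arc, since such a corner
joins two tails. So each corner joins consecutive labels in a run,
and $f$ is a face of $\Gamma_P$. Go around $\partial f$ in the
direction in which all sides run from tail to head. Each side raises
the label by at least 1, and each corner lowers it by at most 1. All
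these changes must then be exactly 1, so $f$ is a Scharlemann cycle.
This contradicts Lemma 2.3.

Case 2. \ $u=1$.

Remove from $\partial f$ the side counted by $u$ and its two high
corners. What remains is a path with $r-1$ sides and $r-2$ low
corners. Both ends of this path are heads, because $u=1$. So one of
its corners joins two tails. Thus $t\leq r-3$, as required.

Case 3. \ $u=2$.

Now two sides join the same two corners, so $r=2$. Then $f$ is a
parallelism in $P$ between two edges joining $i$ to larger labels.
This contradicts Lemmas 5.1(2) and 2.2(2). \hfill$\Box$

\medskip
{\bf The proof of Theorem 2.} \ By Proposition 4.2 we may assume that
there is no extreme vertex. Summing Lemma 5.3 and using (\ref{euler})
and (\ref{tu}), we get
$$(n-k)+\tfrac13k\leq-2\chi(P).$$
By Lemma 5.2, $n\leq-2\chi(P)+\frac23k\leq-4\chi(P)$. \hfill$\Box$

\section{The distance between two slopes}

The distance from a separating slope to any slope is even. We also
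need the following observation, which is used in [G] as well.

\medskip
{\bf Lemma 6.1.} \ {\it Two separating slopes $\gamma$ and $\delta$
with $\Delta(\gamma,\delta)=2$ cut $F$ into four pieces of positive
genus, two on each side of either slope. In particular, neither slope
bounds a once-punctured torus.}

{\bf Proof.} \ Each side of $\gamma$ has one boundary component and
meets $\delta$ in one essential separating arc. Such an arc cuts it
into two pieces of positive genus. The same holds with $\gamma$ and
$\delta$ exchanged. \hfill$\Box$

\medskip
{\bf The proof of Theorem 1.} \ Suppose that $P$ is an essential
member of $\mathcal P(\gamma)$, for some slope $\gamma$, with $p$
inner components. Then $\chi(P)=1-p$, and Theorem 2 gives
$\Delta(\partial P,\beta)\leq4p-4$. So some inner component has
distance less than 4 from $\beta$, and hence at most 2. By Lemma 2.1,
it follows that
\begin{equation}\label{sep}
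\Delta(\gamma,\beta)\leq2\quad\text{whenever $\gamma$ is separating
and $\mathcal P(\gamma)\neq\emptyset$.}
\end{equation}
This proves the theorem when $\alpha$ is separating.

Let $\alpha$ be non-separating, and suppose that
$\Delta(\alpha,\beta)>2$. We claim that there is a once-punctured
torus $T\subset F$ containing $\alpha$ with
$\Delta(\partial T,\beta)\leq2$. Choose $P\in\mathcal P(\alpha)$ with
the least number of boundary components.

If one of them is parallel to $\alpha$, then $P$ is essential by
Lemma 2.1. So some inner component has distance at most 2 from
$\beta$. This component is not parallel to $\alpha$, and therefore it
bounds the required $T$.

Otherwise every inner component bounds a disk in $\partial M(\alpha)$
containing both of the removed points. These disks are nested, so all
inner components have the same slope $\gamma=\partial T$, where $T$
is a once-punctured torus containing $\alpha$. The outer component
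lies outside $T$. It is not $\gamma$-trivial, since it is essential
in $\partial M$ and not parallel to $\gamma$. Thus
$P\in\mathcal P(\gamma)$, and the claim follows from (\ref{sep}).

By Lemma 6.1, $\Delta(\partial T,\beta)=0$. An essential separating
curve in $T$ is parallel to $\partial T$, so $\beta$ can be isotoped
off $T$. Then $\Delta(\alpha,\beta)=0$, a contradiction.
\hfill$\Box$

\medskip
{\bf The proof of Corollary 3.} \ Any two of these slopes have
distance at most 2. This is Theorem 1 if both are
$\partial$-reducing, and otherwise it follows from the results of
[SW] and [QZ] stated in Comment 2. The assertions on disjointness now
follow from Lemma 6.1, since for $g\leq3$ every separating slope
bounds a once-punctured torus.

The two sides of a separating slope split $H=H_1(F;\mathbb Q)$ into
two nonzero summands, orthogonal for the intersection form. Two
distinct separating slopes at distance at most 2 cut $F$ into three
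or four pieces of positive genus, and $H$ is the direct sum of the
images of their first homology groups. So the two splittings are
different, and their projections commute. Hence the projections given
by all our slopes can be diagonalized simultaneously. The nonzero
common eigenspaces are mutually orthogonal, so each is symplectic,
and there are at most $g$ of them. Each slope partitions them into
two nonempty sets, and different slopes give different partitions.
There are at most $2^{g-1}-1$ such partitions. \hfill$\Box$

\medskip
{\bf The proof of Corollary 4.} \ By [SW, Corollary 4.4] and Theorem
1, we may assume that $M(\alpha)$ is irreducible and
$\partial$-irreducible. Among all essential annuli and tori in
$M(\alpha)$, choose $\widehat P$ meeting the 2-handle in the least
number $p$ of disks parallel to its core. Put $P=\widehat P\cap M$,
and call the boundaries of these disks inner. Since $M$ is simple,
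$p\geq1$. We check that $P$ is essential.

A compression of $P$ would give a surface isotopic to $\widehat P$
with fewer inner components. So would a $\partial$-compression along
an arc joining an inner component to a different component. The same
holds, after discarding a disk, for an arc with both ends on
$\partial\widehat P$, because $\widehat P$ is
$\partial$-incompressible.

There remains a $\partial$-compression along an arc with both ends on
one inner component. It replaces that component by two curves
$c_1,c_2$ which are homotopic in $\partial M(\alpha)$. If they are
$\alpha$-trivial, then capping off all $\alpha$-trivial boundary
components gives a sphere and a surface isotopic to $\widehat P$. As
the arc is essential in $P$, the sphere takes at least two of the
$p+1$ caps, contrary to the minimality of $p$.

If $c_1$ and $c_2$ are not $\alpha$-trivial, then capping off gives
one or two incompressible annuli, with $p-1$ caps in all. By
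minimality these annuli are boundary parallel. But $\widehat P$ is
recovered from them by adding an annulus in $\partial M(\alpha)$
between $c_1$ and $c_2$ and pushing it into the interior. Hence
$\widehat P$ is a compressible or boundary parallel torus, or an
annulus with a spanning arc homotopic into $\partial M(\alpha)$
relative to its ends. This contradicts the choice of $\widehat P$.

So $P$ is essential, and Theorem 2 gives
$p\,\Delta(\alpha,\beta)\leq-4\chi(P)=4p$. \hfill$\Box$

\begin{thebibliography}{CGLS}

\bibitem[CGLS]{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B.
Shalen, Dehn surgery on knots, Ann. of Math. 125 (1987), 237--300.

\bibitem[GL]{GL} C. McA. Gordon and J. Luecke, Knots are determined
by their complements, J. Amer. Math. Soc. 2 (1989), 371--415.

\bibitem[G]{G} Q. Guo, Reducible handle additions along separating
slopes, arXiv:2610.08145.

\bibitem[HM]{HM} C. Hayashi and K. Motegi, Only single twist on
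unknots can produce composite knots, Trans. Amer. Math. Soc. 349
(1997), 4465--4479.

\bibitem[LQZ]{LQZ} Y. Li, R. Qiu and M. Zhang, Boundary reducible
handle additions on simple 3-manifolds, arXiv:math/0701440.

\bibitem[LZ]{LZ} H. Lou and M. Zhang, $\partial$-reducible handle
additions, arXiv:1810.09649.

\bibitem[QZ]{QZ} R. Qiu and M. Zhang, Reducible and
$\partial$-reducible handle additions, Trans. Amer. Math. Soc. 361
(2009), 1867--1884.

\bibitem[SW]{SW} M. Scharlemann and Y.-Q. Wu, Hyperbolic manifolds
and degenerating handle additions, J. Austral. Math. Soc. Ser. A 55
(1993), 72--89.

\bibitem[T]{T} S. A. Taylor, Comparing 2-handle additions to a genus
2 boundary component, arXiv:0806.1572.

\bibitem[Wu]{Wu} Y.-Q. Wu, Incompressibility of surfaces in surgered
3-manifolds, Topology 31 (1992), 271--279.

\bibitem[ZQL]{ZQL} M. Zhang, R. Qiu and Y. Li, The distance between
two separating, reducing slopes is at most 4, arXiv:math/0609830.

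\end{thebibliography}

\end{document}
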